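# Pseudocommutativity comes from idempotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slattery proved that lax-idempotent strong relative pseudomonads are pseudocommutative. We turn this into a characterisation: a strong relative pseudomonad is pseudocommutative exactly when it has a lax-idempotent cover, and its pseudocommutativities are classified by its idempotent covers. We deduce a coherence theorem. Over Cat, we show that the pseudoalgebras have internal homs and tensor products under a smallness hypothesis. For presheaves on locally small categories, tensor products can fail to exist.

## 1. Introduction

### Previous results

López Franco [LF] proved that lax-idempotent 2-monads are pseudocommutative in the sense of Hyland and Power [HP]. For strong relative pseudomonads on 2-multicategories, Slattery [S1, Theorems 5.4 and 4.7] proved

$$\text{lax-idempotent}\implies\text{pseudocommutative}\implies\text{multicategorical}.$$

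His thesis [S2] adds a multicategorical structure on the Kleisli construction. As he notes in [S1], he obtains only forward implications.

More is known outside the relative setting. Paquet and Saville [PS] compare commutative and monoidal pseudomonads. Manco [M] proves the coherence result conjectured in [HP] for strict 2-monads. The algebras of an accessible pseudocommutative 2-monad on Cat have internal homs and tensor products [HP, Bo]. Perutka [P] constructs closed multicategories of models of commutative Lawvere 2-theories.

Arkor, Saville and Slattery [ASS] develop pseudoalgebras for relative pseudomonads. They leave a monoidal structure on these, in the pseudocommutative case, as an expected result [ASS, §1, "Future directions"].

### New results

Let $T$ be a strong relative pseudomonad on a 2-multicategory $\mathcal C$. Write $f^x$ for the extension of a multimap $f$ in its slot $x$. A *cover* of $T$ (Section 4) adjoins to $\mathcal C$ a new object $FX$ over each $TX$ and lifts the strong structure to $F$, leaving the Kleisli multimaps unchanged.

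**Theorem A.** *The following are equivalent:*

1. *$T$ is pseudocommutative;*
2. *$T$ has a lax-idempotent cover;*
3. *$T$ has an idempotent cover.*

*Pseudocommutativities on $T$ correspond bijectively to equivalence classes of idempotent covers.*

Slattery's Theorem 5.4 is the case of (2)⇒(1) in which the cover is the tautological one. The next theorem weakens its hypothesis on $T$ itself.

**Theorem B.** *Suppose the extension functors of $T$ are fully faithful. Then $T$ is pseudocommutative if and only if $f^{xy}\cong f^{yx}$ for all $f,x,y$, with no naturality or coherence required. The pseudocommutativity is then unique.*

This covers all lax-idempotent and colax-idempotent $T$. It also covers $X\mapsto[X^{op},\mathbf{Ab}]$, which is neither.

**Theorem C.** *For any pseudocommutative $T$, every formal diagram of structural 2-cells commutes.*

Formal diagrams are defined in Section 5.

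**Theorem D.** *Let $\mathcal D\subset\mathbf{Cat}$ be a small full sub-2-category closed under finite products. Let $T$ be a relative pseudomonad along the inclusion, with a pseudocommutativity for its pointwise strength. Then the 2-category of pseudoalgebras is the unary part of a 2-multicategory that is closed on both sides and has tensor products of all finite arities. Moreover $TX\otimes TY\simeq T(X\times Y)$, and the unit is $T1$.*

A *tensor product* here is a multimap $A_1,\dots,A_n\to Q$ such that substituting it, in any context, induces an equivalence of hom-categories. Theorem D confirms the expectation of [ASS] over Cat, in this multicategorical form. We do not claim it over other bases.

Section 7 gives counterexamples to three tempting strengthenings.

## 2. Definitions

Let $J:\mathcal D\to\mathcal C$ be as in [S1]. We name the slots of multimaps. We write $f\circ_xg$ for substitution, omitting $x$ when it is clear, and "$\cdot$" for vertical composition. A *$J$-slot* is a slot of type $JX$, with $X$ specified. We write $f^{xy}=(f^x)^y$.

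A **strong relative pseudomonad** [S1, Definition 3.3] has units $i:JX\to TX$ and extension functors

$$(-)^x:\mathcal C(\Gamma,JX,\Delta;TZ)\to\mathcal C(\Gamma,TX,\Delta;TZ).$$

These are pseudonatural in the other slots. That is, there are natural isomorphisms $\nu:(f\circ_yk)^x\cong f^x\circ_yk$, compatible with identities, with successive substitutions, and with substitutions in different slots. A family of 2-cells is *stable* if it commutes, via $\nu$, with substitution in the slots on which it does not act.

There are natural, stable isomorphisms

$$\eta^x_f:f\to f^x\circ_xi,\qquad \mu_{f,g}:(f^x\circ_xg)^w\to f^x\circ_xg^w,\qquad\theta:i^x\to1,$$

where $w$ is a $J$-slot of $g$. They satisfy

- **(S1)** $(\mu_{f,g}\circ_wk^v)\cdot\mu_{f^x\circ g,k}=(f^x\circ\mu_{g,k})\cdot\mu_{f,g^w\circ k}\cdot(\mu_{f,g}\circ_wk)^v$;
- **(S2)** $(f^x\circ\theta)\cdot\mu_{f,i}\cdot(\eta_f)^x=1$.

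The *transpose* of a 2-cell $\alpha:m^w\to h$ is

$$\alpha^\flat=(\alpha\circ_wi)\cdot\eta^w_m:m\to h\circ_wi.$$

By [S1, Lemma 3.6] we also have

- **(S3)** $\mu_{f,g}^\flat=f^x\circ\eta_g$;
- **(S4)** $(\theta\circ g^w)\cdot\mu_{i,g}=(\theta\circ g)^w$;
- **(S5)** $\theta^\flat=1_i$.

Call $-\circ_xi$ *restriction*. We say that $T$ is **lax-idempotent** if every extension functor is left adjoint to restriction with unit $\eta$. It is **idempotent** if every restriction functor is an equivalence. Idempotent implies lax-idempotent.

A **pseudocommutativity** is a natural, stable family of isomorphisms $\gamma_f^{xy}:f^{xy}\to f^{yx}$. There is one for each pair of $J$-slots, and $\gamma^{yx}$ denotes the inverse of $\gamma^{xy}$. No symmetry of $\mathcal C$ is involved. The axioms are

- **(C1)** $(\gamma_f^{xy})^\flat=(\eta_f^y)^x$;
- **(C2)** $(\gamma_f^{xy}\circ_yg^w)\cdot\mu_{f^x,g}=(\mu_{f,g})^x\cdot\gamma^{xw}_{f^y\circ_yg}\cdot(\gamma_f^{xy}\circ_yg)^w$;
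- **(C3)** $(\gamma_f^{yz})^x\cdot\gamma_{f^y}^{xz}\cdot(\gamma_f^{xy})^z=\gamma_{f^z}^{xy}\cdot(\gamma_f^{xz})^y\cdot\gamma_{f^x}^{yz}$;
- **(C4)** $(h^z\circ_z\gamma_g^{xy})\cdot\mu_{h,g^x}\cdot(\mu_{h,g})^y=\mu_{h,g^y}\cdot(\mu_{h,g})^x\cdot\gamma^{xy}_{h^z\circ_zg}$.

Axioms (C1)–(C3) are the five diagrams of [S1, Definition 4.1]. That definition also requires $\gamma$ to be "pseudonatural in all arguments", without giving equations. We read this as stability together with (C4), which is naturality in the codomain. The uniqueness in Theorem B uses only (C1), and its existence part proves all the axioms. Under a weaker reading, Theorem A says that (C4) singles out the pseudocommutativities coming from lax-idempotent covers.

**Suppressing $\nu$.** We write $\nu$ as an equality. To justify this, replace multimaps by planar trees of composable multimaps, keeping the 2-cells between their composites. A tree with a leaf $x$ is uniquely a trunk, consisting of the vertices between $x$ and the root, with trees grafted at its other leaves. Define its extension by replacing the trunk with one vertex, the extension of the trunk's composite. The axioms for $\nu$ give a single comparison isomorphism with the old extension. After transport along it, $\nu$ is the identity.

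Evaluation of trees is a surjective equivalence on hom-categories. So natural stable families of 2-cells, and equations between them, correspond bijectively on the two sides. Our constructions consist of such families, and so transfer back to $\mathcal C$ with $\nu$ reinserted.

**Pointwise strength.** A relative pseudomonad whose values are categories has the strength $f^x(b,p)=f(b,-)^*(p)$, where $b$ lists the other arguments. Its extension functors are given by postcomposition with the unary ones. They are therefore fully faithful whenever the unary ones are.

## 3. Proof of Theorem B

Naturality of $\eta$ and (C1) give, respectively, the rules

$$(\delta\cdot\alpha\cdot\beta^w)^\flat=(\delta\circ_wi)\cdot\alpha^\flat\cdot\beta,\qquad(\alpha^x\cdot\gamma_m^{xw})^\flat=(\alpha^\flat)^x.\tag{1}$$

Assume that extension is fully faithful and that $f^{xy}\cong f^{yx}$ for all $f$. Say that $h$ is *extended at $w$* if $h\cong k^w$ for some $k$. For such $h$, transposition is a bijection from 2-cells $m^w\to h$ to 2-cells $m\to h\circ_wi$, and it reflects invertibility. Indeed, when $h=k^w$ it sends $\beta^w$ to $\eta_k\cdot\beta$.

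By hypothesis $f^{yx}$ is extended at $y$. So exactly one 2-cell $\gamma_f^{xy}$ satisfies (C1), and it is invertible. This proves uniqueness.

Put $e_{xy}=(\eta^y_{f^x}\circ_xi)\cdot\eta_f^x$. By (C1), and by naturality and stability of $\eta$,

$$(\gamma_f^{xy}\circ_xi\circ_yi)\cdot e_{xy}=((\eta_f^y)^x\circ_xi)\cdot\eta_f^x=e_{yx}.$$

So $\gamma^{yx}\cdot\gamma^{xy}$ becomes the identity after restriction at $y$ and then at $x$. Now $f^{xy}$ is extended at $y$, and $f^{xy}\circ_yi\cong f^x$ is extended at $x$. Hence $\gamma^{yx}\cdot\gamma^{xy}=1$.

For each remaining equation, (1) and (S3) show that the two sides have the same transpose:

| Equation | Slot | Common transpose |
|---|---|---|
| naturality in $\alpha:f\to f'$ | $y$ | $(\eta^y_{f'}\cdot\alpha)^x$ |
| stability under substituting $k$ | $y$ | $(\eta^y_f)^x\circ k$ |
| (C2) | $w$ | $(f^{yx}\circ_y\eta_g)\cdot(\gamma_f^{xy}\circ_yg)$ |
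| (C3) | $z$ | $(\eta_f^z)^{yx}\cdot\gamma_f^{xy}$ |
| (C4) | $y$ | $(h^z\circ(\eta_g^y)^x)\cdot\mu_{h,g}$ |

The right side of (C3) also uses the first two rows. The right side of (C4) uses naturality and stability of $\mu$. In every row the target is extended at the indicated slot, so the equation holds. The converse implication is trivial. ∎

**Corollary 3.1.** *A lax-idempotent $T$ has exactly one pseudocommutativity.*

*Proof.* A left adjoint with invertible unit is fully faithful. The functors $(-)^{xy}$ and $(-)^{yx}$ are both left adjoint to restriction at $x$ and $y$, so they are isomorphic. ∎

The colax-idempotent case is dual. Full faithfulness is a hypothesis in the spirit of Kelly and Lack's property-like structures [KL].

**Example 3.2.** The category $TX=[X^{op},\mathbf{Ab}]$ is the free cocomplete additive category on a small category $X$ [K, Theorem 4.51]. So $T$ is a relative pseudomonad along $\mathbf{Cat}\to\mathbf{CAT}$ [FGHW, §3], with

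$$f^*(p)=\int^ap(a)\otimes f(a).$$

Extension is fully faithful, because ordinary and $\mathbf{Ab}$-enriched naturality agree. Fubini's theorem gives $f^{xy}\cong f^{yx}$. So Theorem B applies.

For $X=1$, the unit picks out $\mathbb Z$ and its extension is isomorphic to $1_{\mathbf{Ab}}$. Naturality at zero maps forces every transformation between $1_{\mathbf{Ab}}$ and the constant functor at $\mathbb Z$, in either direction, to vanish. But $\operatorname{Hom}(\mathbb Z,\mathbb Z)\ne0$. So $T$ is neither lax- nor colax-idempotent.

## 4. Proof of Theorem A

A **cover** of $T$ consists of a 2-multicategory $\mathcal E\supset\mathcal C$, a strict multifunctor $U:\mathcal E\to\mathcal C$ that is the identity on $\mathcal C$, and a strong relative pseudomonad $F$ along $\mathcal D\to\mathcal C\subset\mathcal E$, such that:

- **(a)** The objects of $\mathcal E$ are those of $\mathcal C$, called *plain*, and distinct new objects $FX$, called *linear*. The multimaps and 2-cells with plain codomain are exactly those of $\mathcal C$.
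- **(b)** $UFX=TX$, and $U$ strictly preserves units, extension, $\nu,\eta,\mu,\theta$.
- **(c)** For a plain list $\Gamma$, the functor $U:\mathcal E(\Gamma;FZ)\to\mathcal C(\Gamma;TZ)$ is an isomorphism. We write $f\mapsto\tilde f$ for its inverse.

The cover is (lax-)idempotent if $F$ is. The *tautological* cover has $\mathcal E(\Gamma;FZ)=\mathcal C(U\Gamma;TZ)$ for all $\Gamma$. It is lax-idempotent exactly when $T$ is.

A *morphism of covers* is a strict multifunctor that is the identity on objects, commutes with $U$, and preserves the strong structure. Between idempotent covers it is an equivalence on every hom-category: restrict at all linear slots and use (c). Two idempotent covers are *equivalent* if a zigzag of such morphisms joins them.

The two sorts of objects are modelled on Benton's linear/non-linear logic [Be]. The linear structures below adapt the multilinear maps of [HP].

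### 4.1 Descent

**Lemma 4.1.** *Let $\mathcal E$ be a lax-idempotent cover, with the pseudocommutativity $\gamma'$ of Corollary 3.1. Then $\gamma_f=U\gamma'_{\tilde f}$ is a pseudocommutativity on $T$, and $U\gamma'_m=\gamma_{Um}$ for every $m$ in $\mathcal E$.*

*Proof.* Let $e:TX\to FX$ be the lift of $1_{TX}$. Substituting $e$ in every linear slot of $m$ gives $\widetilde{Um}$. Since $\gamma'$ is stable and $Ue=1$, we get $U\gamma'_m=\gamma_{Um}$. Every instance of naturality, stability or (C1)–(C4) for $\gamma$ is now the image under $U$ of the instance for the lifted data. ∎

### 4.2 Constructing a cover

Fix a pseudocommutativity $\gamma$ on $T$. Let $h:\Gamma\to TZ$ have a slot $x$ of type $TX$. A **linear structure** at $x$ is a family of isomorphisms

$$\lambda_g^h:(h\circ_xg)^w\to h\circ_xg^w,$$

indexed by multimaps $g$ into $TX$ with a $J$-slot $w$, which is natural and stable in $g$. We impose no other axiom. A 2-cell $\alpha:h\to h'$ **respects** $x$ if

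$$(\alpha\circ_xg^w)\cdot\lambda_g^h=\lambda_g^{h'}\cdot(\alpha\circ_xg)^w\quad\text{for all }g,w.\tag{2}$$

Define $\mathcal P$ as in (a), with the following hom-categories. An object of $\mathcal P(\Gamma;FZ)$ is a multimap $U\Gamma\to TZ$ with a linear structure at each linear slot. A morphism is a 2-cell respecting those slots. Identity multimaps have $\lambda=1$. At a linear slot $y$ of $h\circ_xk$, put

$$\lambda_g^{h\circ k}=\begin{cases}\lambda_g^h\circ_xk&\text{if }y\text{ is a slot of }h,\\(h\circ_x\lambda_g^k)\cdot\lambda^h_{k\circ_yg}&\text{if }y\text{ is a slot of }k.\end{cases}\tag{3}$$

This makes $\mathcal P$ a 2-multicategory. For any bracketing of an iterated composite, (3) moves the extension from the root to the leaf $y$, using the $\lambda$ of each vertex on that path in turn. Stability allows the side branches to be substituted at any stage, so the result does not depend on the bracketing. Whiskering preserves (2), by naturality of $\lambda$ and the interchange law.

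For $f$ in $\mathcal P$ with a $J$-slot $x$, give $f^x$ the linear structures

$$\lambda_g^{f^x}=\begin{cases}\mu_{f,g}&\text{at }x,\\(\lambda_g^f)^x\cdot\gamma^{xw}_{f\circ_yg}&\text{at a linear slot }y\text{ of }f.\end{cases}\tag{4}$$

The key point is that the axioms of Section 2 say that the structural cells respect these structures.

**Lemma 4.2.** *With (4), extension is functorial on $\mathcal P$, and $\nu,\theta,\eta,\gamma,\mu$ are 2-cells of $\mathcal P$. Hence $\mathcal P$ is a cover, and $\gamma$ lifts to a pseudocommutativity on it.*

*Proof.* Extensions of 2-cells satisfy (2) by naturality of $\mu$ and $\gamma$. The structures on $(f\circ k)^x$ and $f^x\circ k$ agree by stability of $\mu$ and $\gamma$, which deals with $\nu$. Equation (2) for $\theta$ is (S4).

To test a linear slot $y$ of $f$ against $g$, put $m=f\circ_yg$. Naturality moves the factor containing $\lambda_g^f$ to the left of both sides of (2), where it cancels. We list the equations that remain.

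*The cell $\eta_f^x$.* At a linear slot of $f$, we need
$$\eta^x_{m^w}=(\gamma_m^{xw}\circ_xi)\cdot(\eta_m^x)^w.$$
This is (C1) for $\gamma_m^{wx}$.

*The cell $\gamma_f^{xx'}$.* At $x'$, equation (2) is (C2). At $x$, it is (C2) for the inverse. At a linear slot of $f$, it is (C3) for $m$ and the slots $x,x',w$.

*The cell $\mu_{f,k}:(f^x\circ k)^v\to f^x\circ k^v$.* At $v$, equation (2) is (S1). At a linear slot of $f$, we need
$$\mu_{m^w,k}\cdot(\gamma_m^{xw}\circ_xk)^v\cdot\gamma^{vw}_{m^x\circ k}=(\gamma_m^{xw}\circ_xk^v)\cdot(\mu_{m,k})^w.$$
This is (C2) for $\gamma_m^{wx}$, with the three $\gamma$'s moved to the opposite sides. At a linear slot of $k$, put $n=k\circ g$. After the same cancellation we need
$$\mu_{f,n^w}\cdot(\mu_{f,n})^v\cdot\gamma^{vw}_{f^x\circ n}=(f^x\circ\gamma_n^{vw})\cdot\mu_{f,n^v}\cdot(\mu_{f,n})^w.$$
This is (C4).

All the axioms hold in $\mathcal P$ because $U$ is faithful on 2-cells. ∎

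Let $\mathcal L_\gamma\subset\mathcal P$ contain $\mathcal C$ and the multimaps that are isomorphic in $\mathcal P$ to some $f^{x_1\cdots x_n}$, where $n\geq0$ and $f$ has only plain inputs. Keep all 2-cells between them.

**Proposition 4.3.** *$\mathcal L_\gamma$ is an idempotent cover, and it induces $\gamma$.*

*Proof.* It is closed under extension and under substitution in plain slots. It contains the units, and it contains the identities by $\theta$.

Consider $h\circ_xk$ with $x$ linear. Since $\gamma$ lies in $\mathcal P$, we may reorder extensions. So $h\cong f^{xx_2\cdots x_n}$ and $k\cong g^{w_1\cdots w_r}$, where $f$ and $g$ have plain inputs, and $h$ is also isomorphic to an extension at $x$. Applying $\mu$ repeatedly gives, in $\mathcal P$,

$$h\circ_xk\cong(h\circ_xg)^{w_1\cdots w_r}\cong(f^x\circ_xg)^{x_2\cdots x_nw_1\cdots w_r}.$$

The multimap $f^x\circ_xg$ has plain inputs. So $\mathcal L_\gamma$ is closed under composition, and is a cover.

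Let $R$ and $E$ be restriction and extension at $x$ in $\mathcal L_\gamma$. Then $RE\cong1$ by $\eta$, and $E$ is essentially surjective by reordering. So $R$ is full and essentially surjective. Equation (2) with $g=i$ shows that $\alpha\circ_xi$ determines $\alpha\circ_xi^x$. By $\theta$, it therefore determines $\alpha$. So $R$ is faithful, and hence an equivalence.

By Corollary 3.1, the lifted $\gamma$ is the only pseudocommutativity on $\mathcal L_\gamma$. So Lemma 4.1 returns $\gamma$. ∎

This proves (1)⇒(3). The implication (3)⇒(2) is immediate, and (2)⇒(1) is Lemma 4.1.

### 4.3 Classification

A morphism of idempotent covers preserves their pseudocommutativities, since these are determined by (C1). So equivalent covers induce the same $\gamma$. It remains to construct a morphism $K:\mathcal E\to\mathcal L_\gamma$ for each idempotent cover $\mathcal E$ inducing $\gamma$.

For $h,g$ in $\mathcal E$ and a linear slot $x$ of $h$, let
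$$\ell_{h,g}:(h\circ_xg)^w\to h\circ_xg^w$$
be the unique 2-cell with transpose $h\circ_x\eta_g$. It is invertible, and it is natural and stable in both $h$ and $g$. Let $Kh$ be $Uh$ with the linear structures $\lambda_g=U\ell_{h,\tilde g}$. Substituting $e$ as in Lemma 4.1 shows that $U\ell_{h,g}=\lambda_{Ug}$ for every $g$ in $\mathcal E$.

Naturality in $h$ shows that $U$ sends 2-cells of $\mathcal E$ to 2-cells satisfying (2). We have $\ell_{1,g}=1$. The cells $\ell$ also satisfy (3) and (4), because the two sides have the same transposes by (1) and (S3). So $K$ is a morphism of covers into $\mathcal P$.

By idempotence, every multimap of $\mathcal E$ with linear codomain is isomorphic to an iterated extension of one with plain inputs. So $K$ lands in $\mathcal L_\gamma$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

Choose any family of multimaps of $\mathcal C$ as *generators*. Each has a declared codomain type, $JX$ or $TX$, and some declared $J$-slots. Its other slots are inert parameters.

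*Terms* are built from generators, units and identities by two operations:

- substitution into a non-inert slot of the same declared type;
- extension of a term of type $TZ$ at a $J$-slot, which changes that slot's type from $JX$ to $TX$.

Terms are identified only by the multicategory axioms. *Formal 2-cells* are built from instances of $\nu,\eta,\mu,\theta,\gamma$ at terms, their inverses and identities, by vertical composition, substitution and extension. Theorem C asserts that **two formal 2-cells with the same source term and the same target term have the same value in $\mathcal C$.**

Interpret terms in $\mathcal L_\gamma$, reading the type $TX$ as $FX$. Since $U$ preserves all the structure, it suffices to prove equality there. Let $j$ denote $i$ at a type $JX$, and the identity at every other type. To each term $t$ we assign a multimap $\hat t$ of $\mathcal L_\gamma$ and an isomorphism

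$$c_t:j\circ t\to\hat t\circ(j,\dots,j).$$

- For a generator $t$, let $\hat t$ be $j\circ t$ extended at all its $J$-slots, from left to right. Build $c_t$ from $\eta$.
- For a unit or an identity, take $\hat t=1$ and $c_t=1$.
- For $t\circ_xs$, take $\hat t\circ_x\hat s$, and paste $c_t$ with $c_s$. Pasting is associative and unital, so this is well defined.
- For $t^x$, take $\hat t$ again. Let $c_{t^x}$ be the unique 2-cell with transpose $c_t$. It exists and is invertible by idempotence.

Call a formal 2-cell $\alpha:t\to t'$ *good* if $\hat t=\hat t'$ and $c_{t'}\cdot\alpha=c_t$. Good cells are closed under inverses, vertical composition and substitution. They are closed under extension, because $(c_{t'^x}\cdot\alpha^x)^\flat=c_{t'}\cdot\alpha$.

The source and target of each basic cell have the same hat. The second condition holds as follows.

- For $\eta$, it is the definition of $c_{t^x}$.
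- For $\theta$, transpose and use (S5).
- For $\nu$, transpose and use stability of $\eta$.
- For $\mu_{f,g}$, (S3) shows that $(c_{f^x\circ g^w}\cdot\mu_{f,g})^\flat$ is the pasting of $c_{f^x}$ with $(c_{g^w})^\flat=c_g$. This is $c_{f^x\circ g}$, as required.
- For $\gamma_f^{xy}$, restrict at $x$ and $y$ and precompose with $e_{xy}$. Section 3 showed that $\gamma$ carries $e_{xy}$ to $e_{yx}$. So both $c_{f^{yx}}\cdot\gamma^{xy}_f$ and $c_{f^{xy}}$ become $c_f$.

Thus every formal 2-cell $t\to t'$ has the value $c_{t'}^{-1}\cdot c_t$. ∎

## 6. Proof of Theorem D

A *pseudoalgebra* [ASS] is a category $A$ with extension functors $\mathbf{Cat}(X,A)\to\mathbf{Cat}(TX,A)$, for $X\in\mathcal D$, and natural isomorphisms $\eta,\mu$ satisfying (S1) and (S2). We call it simply an algebra, and extend its structure pointwise to multimaps.

Nullary multimaps in Cat are objects, so stable families are determined pointwise. We may therefore fix any parameters when checking an equation.

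Linear structures make sense at any slot of algebra type, for a multimap into an algebra. The associativity axiom for a pseudomorphism is

$$(\lambda_g\circ_wk^v)\cdot\mu_{h\circ g,k}=(h\circ\mu_{g,k})\cdot\lambda_{g^w\circ k}\cdot(\lambda_g\circ_wk)^v.\tag{M}$$

It says that $\lambda_g$ respects $w$.

Axiom (M) implies the unit axiom $\lambda_g^\flat=h\circ\eta_g$. To see this, put $k=i$ and compose with $h\circ g^w\circ\theta$. By (S2) and naturality of $\lambda$,

$$\lambda_g\cdot(\eta_{h\circ g}^{-1})^w=\lambda_g\cdot\big((h\circ\eta_g^{-1})\cdot(\lambda_g\circ i)\big)^w.$$

Now cancel $\lambda_g$, and use that extension is faithful because $\eta$ is invertible. Since (S1) is (M) for $f^x$, it follows that (S3) holds in every algebra.

### Step 1. The pseudocommutativity extends to every algebra

Let $u:X_1,\dots,X_n\to T(\prod X_r)$ be the unit, viewed as a multimap. For $f:X_1,\dots,X_n\to A$, let $\bar f:T(\prod X_r)\to A$ be its extension as a functor on the product. Then $\eta$ gives $f\cong\bar f\circ u$.

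For $h$ with a linear slot, put
$$\Lambda^{xy}_{h,m}=\lambda_{m^x}\cdot(\lambda_m)^y:(h\circ m)^{xy}\to h\circ m^{xy}.$$
Let $N(h,m)$ be the equation

$$(h\circ\gamma_m^{xy})\cdot\Lambda_{h,m}^{xy}=\Lambda_{h,m}^{yx}\cdot\gamma^{xy}_{h\circ m}.$$

For $f:X,Y\to A$, define $\gamma_f^{xy}$ by transporting
$$(\Lambda^{yx}_{\bar f,u})^{-1}\cdot(\bar f\circ\gamma_u^{xy})\cdot\Lambda^{xy}_{\bar f,u}$$
along $f\cong\bar f\circ u$. This is natural in $f$. Applying naturality to the isomorphism $f\cong\bar f\circ u$ itself gives $N(\bar f,u)$. When $A=TZ$, the definition agrees with the given $\gamma$ by (C4).

We claim that $N(h,m)$ holds whenever $h$ satisfies (M). The equation is invariant under isomorphisms of $m$, and under isomorphisms of $h$ that respect the slot. By (3) and naturality,
$$\Lambda_{h\circ k,m}=(h\circ\Lambda_{k,m})\cdot\Lambda_{h,k\circ m}.$$
So, given $N(k,m)$, the equations $N(h\circ k,m)$ and $N(h,k\circ m)$ are equivalent.

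By (M), the isomorphism $\overline{h\circ m}\cong h\circ\bar m$ respects the slot. Hence $N(h\circ\bar m,u)$ holds. Together with $N(\bar m,u)$, this gives $N(h,\bar m\circ u)$, and so $N(h,m)$. This proves the claim. In particular (C4) holds in every algebra.

By naturality, it suffices to check (C1)–(C3) for $\bar f\circ u$, where $u$ has two or three slots. Each vertex of such a diagram is $V(\bar f\circ u)$, for a string $V$ of extensions and substitutions. Moving the extensions past $\bar f$ one at a time, using $\mu$, gives
$$V(\bar f\circ u)\cong\bar f\circ V(u).$$
By (S3), (S1) and (C4), these isomorphisms carry each instance of $\eta,\mu,\gamma$ to the corresponding instance for $u$, whiskered with $\bar f$. The diagram for $u$ commutes, so the original diagram does too.

### Step 2. Multilinear maps

Form $\mathcal P$ as in Section 4.2, now with one linear object for every algebra. By Step 1, the proof of Lemma 4.2 applies unchanged.

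Call $h$ in $\mathcal P$ **multilinear** if $\lambda_g^h$ is a 2-cell of $\mathcal P$, for every linear slot of $h$ and every $g$ in $\mathcal P$. By (3), (4) and Lemma 4.2, multilinear maps include the identities and are closed under composition and extension.

We unpack this condition for the structure $\lambda$ at a slot $x$.

- Respecting $w$ is (M).
- Respecting a linear slot of $g$ reduces to $N$, exactly as in the last case of Lemma 4.2. So it follows from (M).
- Respecting another linear slot $y$ of $h$, with structure $\rho$, is the equation

$$(\lambda_g\circ_yk^v)\cdot(\rho_k\circ_xg)^w\cdot\gamma^{wv}_{h\circ_xg\circ_yk}=(\rho_k\circ_xg^w)\cdot(\lambda_g\circ_yk)^v.\tag{I}$$

Since $\gamma^{vw}=(\gamma^{wv})^{-1}$, equation (I) for $(x,y)$ is equivalent to (I) for $(y,x)$.

Let $\mathcal A$ be the 2-multicategory of algebras and multilinear maps. Its unary part is the 2-category of pseudoalgebras, pseudomorphisms and algebra 2-cells.

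### Step 3. Internal homs

Put $[A,B]=\mathcal A(A;B)$. For a plain list $\Gamma$, a multimap $\Gamma\to[A,B]$ is the same as a multilinear map $\Gamma,A\to B$, and likewise for 2-cells. So extension, $\eta$ and $\mu$ for multilinear maps make $[A,B]$ an algebra. Its $\gamma$ is computed in $B$, because Step 1 defines $\gamma$ from extension, $\eta$, $\mu$ and $\gamma_u$.

Now let $\Gamma$ be a list of algebras. A linear structure at a slot $x$ of $h:\Gamma\to[A,B]$ is a linear structure on the uncurried map whose components respect the last slot. That condition is (I) for $x$ and the last slot. The remaining instances of (M), (I) and (2) are the same equations before and after uncurrying. Therefore

$$\mathcal A(\Gamma;[A,B])\cong\mathcal A(\Gamma,A;B).$$

By (3), this isomorphism commutes with substitution into $\Gamma$. Putting $A$ first instead of last gives the other internal hom.

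### Step 4. Tensor products

Fix algebras $A_1,\dots,A_n$, with $n\ge0$. Consider pairs consisting of an algebra $B$ and a multilinear map $h:A_1,\dots,A_n\to B$. Take as morphisms the functors that preserve all this structure strictly.

These pairs are the models of a small essentially algebraic theory. The values of extension and the components of $\eta$ and $\mu$ are operations, with arities bounded in terms of the categories in $\mathcal D$. The values of $h$ and the components of its linear structures form a set of constants. All the axioms are equations. A category of such models is locally presentable [AR, Theorem 3.36], so it has an initial object $(Q,q)$.

By initiality, the functor
$$-\circ q:\mathcal A(Q;B)\to\mathcal A(A_1,\dots,A_n;B)$$
is surjective on objects. We prove that it is fully faithful, using inserters as in [BKP]. Let $(k,\lambda),(k',\lambda'):Q\to B$ be pseudomorphisms, and let $\alpha:k\circ q\to k'\circ q$ be a 2-cell of $\mathcal A$.

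*Existence.* Let $W$ be the category of pairs $(a\in Q,\ \phi:ka\to k'a)$. A multimap into $W$ is a pair $(f,\ \phi:k\circ f\to k'\circ f)$. Define

$$(f,\phi)^x=(f^x,\ \lambda'_f\cdot\phi^x\cdot\lambda_f^{-1}).\tag{5}$$

The cell $\eta_f$ lifts to $W$ by the unit axioms for $k$ and $k'$. Comparing (5) with (2) and (3) shows that a linear structure on $h$ lifts to $(h,\psi)$ exactly when $\psi$ respects that slot. The second component of (5) respects $x$ by (M), so $\mu$ lifts too. Thus $W$ is an algebra, and the projection $W\to Q$ is strict and faithful.

By the same criterion, the linear structures of $q$ lift to $(q,\alpha)$. They satisfy (M) and (I) because the projection is faithful. Initiality gives a strict section $Q\to W$ carrying $q$ to $(q,\alpha)$. Its second component is a transformation $\beta:k\to k'$ with $\beta\circ q=\alpha$. By (5), strictness of the section says that $\beta$ satisfies (2).

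*Uniqueness.* Suppose $\beta'$ is another such 2-cell. The full subcategory of $Q$ on which $\beta$ and $\beta'$ agree contains the image of $q$. It is closed under extension by (2). By initiality it is all of $Q$.

So $-\circ q$ is an equivalence. Currying with Step 3 gives the same conclusion in every context. Hence $q$ is a tensor product.

Finally, restriction at a slot of type $TX$ is an equivalence on categories of multilinear maps. Its inverse is extension, by the natural isomorphisms $\eta$ and
$$(h\circ\theta)\cdot\lambda_i:(h\circ i)^x\to h.$$
The multimap $u^{x_1\cdots x_n}:TX_1,\dots,TX_n\to T(\prod X_r)$ restricts to $u$ up to isomorphism. Under these equivalences, substituting it becomes the identification of a functor on $\prod X_r$ with a multimap on $X_1,\dots,X_n$. So it is a tensor product. The case $n=0$ gives the unit $T1$. ∎

## 7. Counterexamples

The first example shows that lax idempotence must hold with parameters. It also shows that the literal converse of [S1, Theorem 4.7] is false, so covers cannot be replaced by multicategorical structures in Theorem A.

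**Proposition 7.1.** *There is a strong relative pseudomonad that is multicategorical in the sense of [S1], and whose unary part is idempotent, but which is not pseudocommutative.*

*Proof.* Let $\mathcal C$ have two objects $I,M$ and only identity 2-cells. There is one multimap $\Gamma\to I$ if $\Gamma$ contains no $M$, and none otherwise. A multimap $\Gamma\to M$ is a word containing each $M$-slot of $\Gamma$ exactly once. Composition is substitution of words.

Let $\mathcal D$ be the terminal multicategory, with $J*=I$ and $T*=M$. Let $i$ be the empty word, and let $f^x$ be the word $xf$. The strong axioms hold strictly.

Both $\mathcal C(I;M)$ and $\mathcal C(M;M)$ are singletons, so the unary part is idempotent. Sending the $n$-ary map of $\mathcal D$ to $x_n\cdots x_1$ defines a strict multifunctor, compatible with $i$. It is compatible with unary extension because the only unary Kleisli map is $i$, and $i^*=1$. So $T$ is multicategorical.

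However, the empty word $f:I,I\to M$ has $f^{xy}=yx\ne xy=f^{yx}$. ∎

Theorem D applies to relative pseudomonads along $\mathbf{Cat}\to\mathbf{CAT}$ after passing to a larger universe. The passage is needed for presheaves, whose pseudoalgebras in $\mathbf{CAT}$ are the locally small cocomplete categories [ASS, §7].

**Proposition 7.2.** *There is a locally small cocomplete category $A$ with no locally small tensor product $A\otimes\mathbf{Ab}$. Precisely, let $H:A\times\mathbf{Ab}\to B$ be separately cocontinuous, with $B$ locally small and cocomplete. Then some separately cocontinuous $H':A\times\mathbf{Ab}\to\mathbf{Ab}$ is not isomorphic to $KH$ for any cocontinuous $K$.*

*Proof.* An object of $A$ consists of sets $P,S,Q$, a labelling $l$ of $S$ by ordinals, and a function $\omega:P\times S\to Q$. Morphisms are triples of functions preserving $l$ and $\omega$. So $A$ is locally small.

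The full subcategory $A_\kappa$ of objects with labels below $\kappa$ is a many-sorted variety, hence cocomplete. It is coreflective in $A$: discard the elements of $S$ with larger labels. Every small diagram lies in some $A_\kappa$, so $A$ is cocomplete.

Let $p=(1,\emptyset,\emptyset)$ and $r=(\emptyset,\emptyset,1)$. Let $s_\alpha=(\emptyset,1,\emptyset)$, with label $\alpha$. Then $p\sqcup s_\alpha=(1,1,1)$, which receives a unique map from $r$. The object $H(s_\alpha,0)$ is initial, so we obtain maps

$$d_\alpha^H:H(r,\mathbb Z)\to H(p,\mathbb Z)\sqcup H(s_\alpha,\mathbb Z)\to H(p,\mathbb Z)\sqcup H(s_\alpha,0)\cong H(p,\mathbb Z).$$

These maps are preserved by cocontinuous functors and by isomorphisms of $H$. Choose a cardinal $\kappa$ larger than the set $B(H(r,\mathbb Z),H(p,\mathbb Z))$. It suffices to find $H'$ with $\kappa$ distinct maps $d_\alpha^{H'}$.

Let $V$ be free abelian on $(v_\alpha)_{\alpha<\kappa}$, and put $v_\alpha=0$ for $\alpha\ge\kappa$. Define $G:A\to\mathbf{Ab}$ by

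$$G(P,S,Q)=\big((\mathbb ZP\otimes V)\oplus\mathbb ZQ\big)\big/\big\langle\,\omega(a,s)-a\otimes v_{l(s)}\,\big\rangle.$$

On each $A_\tau$, the functor $G$ has a right adjoint. It sends $E$ to $(\operatorname{Hom}(V,E),\tau,E)$, with the identity labelling and $\omega(\phi,\alpha)=\phi(v_\alpha)$. Hence $G$ is cocontinuous, and $H'(a,E)=G(a)\otimes E$ is separately cocontinuous.

Finally, $d_\alpha^{H'}:\mathbb Z\to V$ sends $1$ to $v_\alpha$. These maps are distinct for $\alpha<\kappa$. ∎
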